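\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathbb E_n}
\newcommand{\Eb}{\bar{\mathbb E}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sig}{\mathbf\Sigma}
\newcommand{\Gam}{\mathbf\Gamma}
\newcommand{\Ps}{\mathbf\Psi}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Bootstrap Coverage Expansion for the $k$-th Largest Coordinate\\ with Optimal Dependence on the Rank}
\author{Claude}
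\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the wild bootstrap for the $k$th largest coordinate of a normalized sum of $n$ independent random vectors in $\R^d$, where $k$ may grow. Song and Feng expanded its coverage probability for fixed $k$, with remainder $\log^{12}(dn)/n$. We prove that the expansion holds uniformly in $k$ with remainder $\min(k,d+1-k)/n$, up to a power of $\log(dn)$. The covariance matrix needs no structure beyond a lower bound on its eigenvalues. The only additional hypothesis is a domination condition on the Stein kernels, which every positive semidefinite kernel satisfies. A Gaussian example shows that the remainder and the resulting range of ranks are optimal up to logarithms. Without domination we obtain the remainder $k^4\log^5(dn)/n$. The main tool is a bound for Gaussian derivative tensors, proved by localizing to about $k$ coordinates and splitting the spectrum of their covariance matrix.
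\end{abstract}

\section{Introduction}

Gaussian and bootstrap approximations for the largest coordinate of a sum of independent vectors remain valid when the dimension $d$ far exceeds the sample size $n$. This theory began with Chernozhukov, Chetverikov and Kato \cite{CCK13,CCK17}, and nearly $n^{-1/2}$ rates are now known without restrictions on the correlation matrix \cite{CCKK26,LM26}. Koike \cite{Koike} opened the second-order theory. Building on the Stein-kernel method of Fang and Liu \cite{FL}, he expanded the coverage probability of the wild bootstrap with an error of order $n^{-1}$, up to logarithms. Expansions over rectangles have since been given for self-normalized sums \cite{SN}.

The $k$th largest coordinate is the statistic behind control of the $k$-familywise error rate \cite{RW}, where large values of $k$ are natural. Kozbur \cite{Kozbur} studied its Gaussian anti-concentration, and first-order approximations allowing $k$ to diverge appear in \cite{GAk}. Write $L=\log(end)$. Ding, Li, Shi, Sun and Zhang \cite{Ding} bound the coverage error of the Gaussian multiplier bootstrap by $k^2(L^5/n)^{1/4}$. The work closest to ours is that of Song and Feng \cite{SF}, who extended Koike's coverage expansion to each fixed $k$. Their remainder is $C_kL^{12}/n$, with an unspecified dependence on $k$. We know of no second-order result for growing ranks.

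This paper determines the dependence on the rank. With $\kappa=\min(k,d+1-k)$, we show that the remainder is $\kappa/n$ up to a power of $L$, provided the Stein kernels are dominated by positive semidefinite matrices. The result covers intermediate order statistics, and central ones such as the median when $d$ is smaller than $n$ by a logarithmic factor. It allows strong correlations. We also compute the coverage error in a Gaussian example and find that it has order $kL^2/n$. Under the hypotheses of \cite{SF} alone we obtain the remainder $\kappa^4L^4\log n/n$, which is an improvement even for fixed $k$.

Tracking constants in the existing proof does not give the rate $\kappa/n$. That proof bounds Gaussian derivative tensors in the $\ell_1$ norm, where each derivative costs $\sqrt\kappa$, so the squared skewness term alone costs $\kappa^3/n$. We show that contraction with a third-moment tensor costs $\sqrt\kappa$ rather than $\kappa^{3/2}$. First we localize to about $\kappa$ coordinates near the threshold. Then we split their covariance matrix into dyadic spectral bands, differentiate only in the direction from the lowest band, and integrate by parts in the others. The outer argument, which adds the random part of the critical value to the statistic, is Koike's. The reduction to independent Bernoulli variables is taken from \cite{SF}.

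Section~\ref{sec:main} states the results and Section~\ref{sec:con} lists what remains open. The proofs are in Appendix~\ref{app}.

\medskip
\noindent\textbf{Notation.}
For vectors and tensors, $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ are the entrywise norms and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. The all-ones vector is $\one$, and $\bm x_{[k]}$ is the $k$th largest coordinate of $\bm x$. For $\Gam\succeq0$ put $|\bm g|_{\Gam}=(\bm g^\top\Gam\bm g)^{1/2}$. We write $\En$ for the average over $i=1,\dots,n$, and $\Eb=\E\En$. Probability given the data is $\Prob^*$. The standard normal density and distribution function are $\phi$ and $\Phi$, and $\bar\Phi=1-\Phi$. The Orlicz norms are $\|Y\|_{\psi_s}=\inf\{C:\E\exp(|Y/C|^s)\le2\}$. We assume $n\ge3$.

\section{Main Results}\label{sec:main}

\subsection{Coverage expansion for arbitrary ranks}

Let $\bm X_1,\dots,\bm X_n$ be independent centered vectors in $\R^d$, and let $w_1,\dots,w_n$ be i.i.d.\ multipliers independent of them. With $\bar{\bm X}=\En\bm X_i$ and $\hat{\bm X}_i=\bm X_i-\bar{\bm X}$, put
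\[
\bm S_n=\frac1{\sqrt n}\sum_i\bm X_i,\qquad
\bm S_n^*=\frac1{\sqrt n}\sum_iw_i\hat{\bm X}_i,\qquad
\Sig=\Var(\bm S_n),\qquad \mathsf M_3=\Eb\bm X_i^{\otimes3}.
\]
For $1\le k\le d$ let $T_{n,[k]}=(\bm S_n)_{[k]}$, $\hat F(t)=\Prob^*\{(\bm S_n^*)_{[k]}\le t\}$ and $\hat c_{p,k}=\inf\{t:\hat F(t)\ge p\}$. For $\bm Z\sim N(\bm0,\Sig)$ define
\[
F(\bm a)=\Prob(\#\{j:Z_j>a_j\}\le k-1),\qquad G(t)=F(t\one),\qquad f=G',\qquad \Ps(t)=\nabla^2F(t\one).
\]
The Gaussian critical value is $c_\alpha=G^{-1}(1-\alpha)$. The two correction terms are
\[
Q(t)=-\frac{\langle\mathsf M_3,\nabla^3F(t\one)\rangle}{6\sqrt n},\qquad
R(t)=\frac{\langle\mathsf M_3\otimes\one,\Ps(t)^{\otimes2}\rangle}{2\sqrt n\,f(t)}.
\]
In the notation of \cite{SF}, $Q=Q_{n,k}$ and $R(c_\alpha)=\E R_{n,k}(\alpha)$.

\begin{assumption}\label{a:data}
Each $\bm X_i$ has a Stein kernel $\bm\tau_i=\bm\tau_i(\bm X_i)$. That is, $\E\{\bm X_ig(\bm X_i)\}=\E\{\bm\tau_i\nabla g(\bm X_i)\}$ for smooth real $g$ such that $g$ and $\nabla g$ grow polynomially. For constants $b,\sigma_*>0$ and all $i,j,\ell$,
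\[
\lambda_{\min}(\Sig)\ge\sigma_*^2,\qquad \|X_{ij}\|_{\psi_1}\le b,\qquad \|\tau_{i,j\ell}\|_{\psi_{1/2}}\le b^2.
\]
\end{assumption}

\begin{assumption}\label{a:mult}
We have $\E w_1=0$ and $\E w_1^2=1$. Either $w_1\sim N(0,1)$, in which case $\tau^w=b_w=1$, or $w_1$ has a Stein kernel $\tau^w$ with $|w_1|\le b_w$ and $|\tau^w(w_1)|\le b_w^2$. Put $\gamma=\E w_1^3$.
\end{assumption}

\begin{remark}
These two conditions follow from the hypotheses of \cite[Theorem~2.1]{SF} after enlarging $b$.
\end{remark}

\begin{assumption}\label{a:dom}
There are positive semidefinite matrices $\Gam_i=\Gam_i(\bm X_i)$ and a constant $K_0$ such that
\[
|\bm u^\top\bm\tau_i\bm v|\le|\bm u|_{\Gam_i}|\bm v|_{\Gam_i}\quad(\bm u,\bm v\in\R^d),\qquad
\|\Gamma_{i,jj}\|_{\psi_{1/2}}\le b^2,\qquad \Eb\Gam_i\preceq K_0\Sig.
\]
\end{assumption}

\begin{remark}
Since $\Eb\bm\tau_i=\Sig$, Assumption~\ref{a:dom} holds with $\Gam_i=\bm\tau_i$ and $K_0=1$ whenever the kernels in Assumption~\ref{a:data} are positive semidefinite. This is true of Fathi's kernels for log-concave laws \cite{Fathi}. It is also true of the natural kernels of linear images of vectors with independent coordinates, because univariate kernels are nonnegative. In particular, the assumption does not restrict $\Sig$.
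\end{remark}

\begin{theorem}\label{thm:main}
There is an absolute constant $\mathfrak a$ with the following property. Suppose Assumptions~\ref{a:data} and \ref{a:mult} hold and $L^{12}\le n$. Let $\epsilon\in(0,1/4)$, $1\le k\le d$ and $\kappa=\min(k,d+1-k)$. Consider either of the cases
\begin{enumerate}[label=(\alph*)]
\item $r_n=\kappa^4L^4\log n/n$;
\item Assumption~\ref{a:dom} holds and $r_n=\kappa L^{\mathfrak a}/n$.
\end{enumerate}
If $r_n\le1$, then
\[
\sup_{\epsilon<\alpha<1-\epsilon}\Bigl|\Prob(T_{n,[k]}\ge\hat c_{1-\alpha,k})-\bigl\{\alpha-(1-\gamma)Q(c_\alpha)-R(c_\alpha)\bigr\}\Bigr|\le Cr_n,
\]
and $|Q(c_\alpha)|+|R(c_\alpha)|\le C\sqrt{r_n}$ for these $\alpha$. The expansion is also valid for $\Prob(T_{n,[k]}>\hat c_{1-\alpha,k})$. The constant $C$ depends only on $b,\sigma_*,b_w,\epsilon$ and, in case (b), on $K_0$.
\end{theorem}

Case (b) is our main result. Its remainder vanishes as soon as $\kappa=o(n/L^{\mathfrak a})$. Case (a) uses no hypothesis beyond those of \cite{SF}, and for fixed $k$ it lowers their factor $L^{12}$ to $L^4\log n$.

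\begin{corollary}[Third-moment matching]\label{cor}
In case (b), suppose also that $\gamma=1$, that the diagonal entries of $\Sig$ are equal, and that $\lambda_{\max}(\Sig)\le K_1$. Then, with $C$ depending also on $K_1$,
\[
\sup_{\epsilon<\alpha<1-\epsilon}\bigl|\Prob(T_{n,[k]}\ge\hat c_{1-\alpha,k})-\alpha\bigr|\le C\kappa L^{\mathfrak a}\Bigl(\frac1n+\frac1{\sqrt{dn}}\Bigr).
\]
\end{corollary}

Thus for $d\ge n$, matching the third moment lowers the error bound from $\sqrt{\kappa/n}$ to $\kappa/n$, up to logarithms.

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
Let $\bm X_i\sim N(\bm0,\mathbf I_d)$ with $d=n^9$, so that $Q=R=0$. Fix a multiplier law satisfying Assumption~\ref{a:mult} and a level $\alpha\in(0,1/2)$. Put $z=\Phi^{-1}(1-\alpha)$ and $\vartheta_n=k\log^2(d/k)/n$. There is $c>0$ such that, if $k\to\infty$, $k\le n$ and $\vartheta_n\le c$, then
\[
\Prob(T_{n,[k]}\ge\hat c_{1-\alpha,k})=\alpha-\tfrac12(\E w_1^4-1)\,z\phi(z)\,\vartheta_n\bigl\{1+o(1)+O(\vartheta_n^{1/2})\bigr\}.
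\]
\end{theorem}

Here $\E w_1^4>1$, because a random sign has no Stein kernel. Hence the factor $\kappa/n$ in case (b) cannot be improved for any admissible multiplier, and necessarily $\mathfrak a\ge2$. When $k$ is a small constant multiple of $n/L^2$, the remainder does not tend to zero.

\section{Conclusion}\label{sec:con}

For dominated Stein kernels, the remainder of the coverage expansion has order $\kappa/n$ up to logarithms, whatever the correlation structure. Two questions remain. We have not optimized $\mathfrak a$, and the proof gives a value well above the lower bound $2$. We also do not know whether Assumption~\ref{a:dom} is needed for the optimal rate. Without it we prove only case (a).

\appendix
\section{Proofs of the main results}\label{app}

Rescale the data so that $\Sig\succeq2\mathbf I_d$. Then $\Sigma_{jj}\le C$. Put
\[
\lambda=\sqrt{\kappa L},\qquad \Tc=\{t:\epsilon/2\le G(t)\le1-\epsilon/2\},\qquad
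[\mathsf M]=\sup_{\bm a}|\langle\mathsf M,\nabla^rF(\bm a)\rangle|
\]
for a tensor $\mathsf M$ of order $r$. The value $[\mathsf M]$ depends only on the symmetrization of $\mathsf M$.

We write $x\lesssim y$ if $x\le CL^{C'}y$ with $C'$ absolute. A quantity is \emph{negligible} if it is at most $C(dn)^{-M}$, where the absolute constant $M$ can be made as large as needed by adjusting multiplicative constants. An event of negligible probability may be discarded from the expectation of a variable whose second moment is polynomially bounded in $dn$.

The functions $F$ for the ranks $k$ and $d+1-k$ are related by $F_k(\bm a)=1-F_{d+1-k}(-\bm a)$. In Sections~\ref{s:loc} and \ref{s:con} we may therefore take $k=\kappa$.

\subsection{Localization and Gaussian derivative bounds}\label{s:loc}

Fix $\bm a\in\R^d$ and $\eta\in[0,1/2]$. Write $\bm Z=\bm Z^0+\bm\zeta-\eta(\bm V+\bm V')$ with independent centered Gaussian vectors, where $\bm V,\bm V'$ have covariance $\Sig$, $\bm\zeta$ has covariance $\mathbf I_d$, and $\bm Z^0$ has covariance $(1-2\eta^2)\Sig-\mathbf I_d$. With $\bm\beta=\bm a-\bm Z^0$,
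\[
\nabla^rF(\bm a)=\E\nabla^rF_0(\bm\beta+\eta\bm V+\eta\bm V'),\qquad F_0(\bm x)=\Prob(\#\{j:\zeta_j>x_j\}\le k-1).
\]
Condition on $\bm\beta$ and let $J_0=\{j:|\beta_j|\le C\sqrt L\}$. For $j\notin J_0$, replace the indicator of $\zeta_j>\beta_j+x_j$ by that of $\beta_j<0$. Since $F_0$ is affine in each exceedance probability, this changes the derivatives of $F_0(\bm\beta+\bm x)$ of order at most five negligibly on $\|\bm x\|_\infty\le1$.

Choose $h=c/\sqrt L\le1/2$ so that $|\phi(\beta_j+y)/\phi(\beta_j)-1|\le1/100$ for $j\in J_0$ and complex $|y|\le3h$. Put
\[
\rho=h/200,\qquad J=\{j\in J_0:-h<\zeta_j-\beta_j\le h/100\},\qquad N=|J|.
\]
For $\|\bm x\|_\infty\le\rho$, the number of exceedances outside $J$ does not depend on $\bm x$. Write it as $k-1-m$. Given $(\bm\beta,J,m)$, the exceedance indicators in $J$ are independent with means $p_j(x_j)$, where
\[
p_j(y)=\int_y^{h/100}\phi(\beta_j+u)\,du\Big/\int_{-h}^{h/100}\phi(\beta_j+u)\,du.
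\]
Let $H=H_{\bm x}$ and $\pi=\pi_{\bm x}$ be the distribution function and mass function of their sum, regarded as sequences on $\mathbb Z$. A superscript $(j)$ means that coordinate $j$ is omitted. Up to a negligible error,
\begin{equation}\label{e:local}
\nabla^rF_0(\bm\beta+\bm x)=\E\{\nabla_{\bm x}^rH_{\bm x}(m)\mid\bm\beta\},\qquad \|\bm x\|_\infty<\rho,\quad 1\le r\le5.
\end{equation}
The cases $m<0$ and $N=0$ contribute nothing.

We record three facts. First, $p_j$ is entire, and for $|y|\le\rho$ the choice of $h$ gives
\begin{equation}\label{e:p}
|p_j|\le\tfrac1{50},\quad|p_j'|\le\tfrac2h\quad(y\in\mathbb C);\qquad
p_j\ge\tfrac1{250},\quad-p_j'\ge\tfrac1{2h}\quad(y\in\R).
\end{equation}
Second, condition on the set of $j\in J_0$ with $\zeta_j>\beta_j-h$, which contains $J$. Its members satisfy $\zeta_j>\beta_j+h/100$ independently, each with probability at least $1/2$. If $m\ge0$, fewer than $k$ of them do so. Hoeffding's inequality gives
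\begin{equation}\label{e:N}
\Prob(N\ge s,\ m\ge0)\le e^{-s/8},\qquad s\ge4k.
\end{equation}
Third, let $\Delta g(m)=g(m-1)-g(m)$. Then $\Delta H=-\pi$ and $H=(1+p_j\Delta)H^{(j)}$. By Fourier inversion and \eqref{e:p},
\begin{equation}\label{e:diff}
\sup_m|\Delta^sH(m)|\le\int_\R|\omega|^{s-1}e^{-cN\omega^2}\,d\omega\le C_sN^{-s/2},\qquad s\ge1.
\end{equation}

\begin{lemma}[Global bounds]\label{l:crude}
For all $\bm a$, $t$, $j$ and $1\le r\le5$,
\[
\|\nabla^rF(\bm a)\|_1\le C\lambda^r,\qquad|\Ps(t)\one|_{\Sig}\le C\lambda,\qquad
\sum_\ell|\Psi_{j\ell}(t)|\le CL\,\Prob(|Z_j-t|\le h)+\frac Cd.
\]
Moreover, $f\ge c>0$ on $\Tc$.
\end{lemma}

\begin{proof}
Take $\eta=0$. A partial derivative of $H$ of order $r$ in $s$ distinct coordinates is a product of derivatives of the $p_j$, times $\Delta^s$ of the distribution function of the other $N-s$ indicators. By Cauchy's estimates and \eqref{e:diff}, it is at most $Ch^{-r}N^{-s/2}$. There are at most $CN^s$ such derivatives. Hence $\|\nabla^rH\|_1\le C(NL)^{r/2}$, and \eqref{e:N} gives the first bound. Likewise $\sum_\ell|\partial_{j\ell}H|\le Ch^{-2}$. This sum vanishes unless $j\in J$, which forces $|Z_j-a_j|\le h$. This proves the third bound.

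Let $F_1$ be the function $F$ for the covariance $\Sig/2$, and let $\bm W$ be standard Gaussian. For a unit vector $\bm u$, integration by parts gives
\[
\bm u^\top\Sig^{1/2}\Ps(t)\one=\sqrt2\,\E\bigl\{(\bm u^\top\bm W)\,\one^\top\nabla F_1(t\one+\Sig^{1/2}\bm W/\sqrt2)\bigr\}.
\]
The first bound, applied to $F_1$, yields the second. Finally, $\bm u\mapsto(\Sig^{1/2}\bm u)_{[k]}$ is Lipschitz with constant $\bar\sigma=\max_j\Sigma_{jj}^{1/2}$. As observed in \cite{SF}, Gaussian isoperimetry then gives $f\ge\phi\{\Phi^{-1}(G)\}/\bar\sigma$.
\end{proof}

\subsection{Contractions with structured tensors}\label{s:con}

Choose $N_0=C(k+L)\ge4k$ so that $e^{-N_0/8}$ is negligible. Call a vector \emph{sparse} if it has at most $N_0$ nonzero coordinates. A subscript $J$ denotes restriction of all indices to $J$. For a tensor $\mathsf M$ of order $r\le5$ define $\|\mathsf M\|_\star$ as follows.
\begin{itemize}
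\item For $r=1$, it is $\|\mathsf M\|_\infty$.
\item For $r=2$, it is the least $\mu$ with $|\bm g^\top\mathsf M\bm g|\le\mu\|\bm g\|_1|\bm g|_{\Sig}$ for all sparse $\bm g$.
\item For $r\ge3$, it is the infimum of the $\mu\ge\|\mathsf M\|_\infty$ such that, whenever $|J|\le N_0$, there is a probability measure $\nu$ with
\begin{equation}\label{e:rep}
\mathsf M_J=\mu\int\bm x_1\otimes\dots\otimes\bm x_r\,d\nu,\qquad\|\bm x_i\|_2^2\le|J|,\qquad\int\bm x_i\bm x_i^\top d\nu\preceq\Sig_J\quad(i\le r).
\end{equation}
\end{itemize}
Symmetrization does not increase $\|\mathsf M\|_\star$, and $\|\mathsf M\|_\infty\le C\|\mathsf M\|_\star$ for symmetric $\mathsf M$. Sparse vectors satisfy $\|\bm g\|_1\lesssim\sqrt\kappa|\bm g|_{\Sig}$. Therefore
\begin{equation}\label{e:two}
\|\mathsf M\|_\star\lesssim\sqrt\kappa\,\|\mathsf M\|_\infty\qquad(r=2).
\end{equation}
Put $e(r)=\max(1,r-2)$.

\begin{proposition}[Structured contractions]\label{p:key}
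Let $\mathsf M$ and $\mathsf M'$ have orders $r$ and $r'$.
\begin{enumerate}[label=(\roman*)]
\item If $r\le5$, then $[\mathsf M]\lesssim\kappa^{e(r)/2}\|\mathsf M\|_\star$.
\item If $r+r'\le5$, then $[\mathsf M\otimes\mathsf M']\lesssim\kappa^{\{e(r)+e(r')\}/2}\|\mathsf M\|_\star\|\mathsf M'\|_\star$.
\item If $r\le3$ and $t\in\Tc$, then $|\langle\mathsf M,\nabla^rF(t\one)\rangle|\lesssim f(t)\|\mathsf M\|_\star$.
\end{enumerate}
\end{proposition}

The proof uses two lemmas. In both, $\mathsf M$ is symmetric of order $r\le5$ with $\|\mathsf M\|_\star<1$, $e=e(r)$, and $J$ is a fixed set with $1\le N=|J|\le N_0$. Put $\bm v_j=\Sig_J^{1/2}\bm e_j$, so that $\|\bm v_j\|_2\le C$. We write $\mathsf V[\bm v^{\otimes s}]$ for the contraction of $s$ indices of $\mathsf V$ with $\bm v$.

\begin{lemma}[Spectral splitting]\label{l:split}
There are symmetric tensors $\mathsf V_j$ of order $r-1$ such that $\mathsf M_J$ is the symmetrization of $\sum_{j\in J}\bm e_j\otimes(\Sig_J^{1/2})^{\otimes(r-1)}\mathsf V_j$, and
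\[
\|\mathsf V_j\|_2\lesssim N^{e/2},\qquad
\Bigl\|\sum_ju_j\mathsf V_j[\bm v_j^{\otimes s}]\Bigr\|_2\lesssim N^{(e+1)/2}\|\bm u\|_\infty\qquad(\bm u\in\R^J,\ 0\le s\le r-1).
\]
\end{lemma}

\begin{proof}
For $r=1$ take $\mathsf V_j=M_j$. Let $r\ge2$. Let $P_l$ be the spectral projection of $\Sig_J$ onto $[2^l,2^{l+1})$, and put $P_{\ge l}=\sum_{l'\ge l}P_{l'}$ and $P_{>l}=P_{\ge l+1}$. The spectrum lies in $[2,CN]$, so at most $CL$ values of $l$ occur. Expand each index of $\mathsf M_J$ over the bands, and move to the front the first index that lies in the lowest band present. By symmetry, $\mathsf M_J$ is the symmetrization of
\[
\tilde{\mathsf M}=\sum_l\sum_{i=1}^r\bigl(P_l\otimes P_{>l}^{\otimes(i-1)}\otimes P_{\ge l}^{\otimes(r-i)}\bigr)\mathsf M_J.
\]
Let $\mathsf V_j$ be the symmetrization of $(\Sig_J^{-1/2})^{\otimes(r-1)}\tilde{\mathsf M}_{j\,\cdot}$. Then $\mathsf V_j[\bm v_j^{\otimes(r-1)}]=\tilde M_{j\dots j}=M_{j\dots j}$, which settles $s=r-1$.

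For the other values of $s$ it suffices to bound one summand of $\tilde{\mathsf M}$. Below, each $P$ stands for $P_{\ge l}$ or $P_{>l}$. For $s=0$ we prove the bound $CN^{e/2}\|\bm u\|_2$, which implies both assertions.

Let $r=2$. Apply the definition of $\|\cdot\|_\star$ to $t\bm g\pm\bm g'/t$ with $t^2=|\bm g'|_{\Sig}/|\bm g|_{\Sig}$. For $\bm g,\bm g'\in\R^J$ this gives
\[
|\bm g^\top\mathsf M\bm g'|\le\sqrt N\bigl(\|\bm g\|_2|\bm g'|_{\Sig}+|\bm g|_{\Sig}\|\bm g'\|_2\bigr).
\]
Take $\bm g=P_l\bm u$ and $\bm g'=P\Sig_J^{-1/2}\bm y$ with $\|\bm y\|_2=1$. Then $|\bm g|_{\Sig}\le2^{(l+1)/2}\|\bm u\|_2$, $|\bm g'|_{\Sig}\le1$ and $\|\bm g'\|_2\le2^{-l/2}$. So the right side is at most $C\sqrt N\|\bm u\|_2$.

Let $r\ge3$. Use \eqref{e:rep} and put $\bm y_i=\Sig_J^{-1/2}P\bm x_i$. Then $\int\bm y_i\bm y_i^\top d\nu\preceq\mathbf I$ and $\|\bm y_i\|_2^2\le2^{-l}N$. Up to the order of the indices, the tensor to be bounded is
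\[
\int\chi\ \bm y_{s+2}\otimes\dots\otimes\bm y_r\,d\nu,\qquad
\chi=\sum_ju_j(P_l\bm x_1)_j\prod_{i=2}^{s+1}(P\bm x_i)_j.
\]
Pair it with a tensor $\mathsf B$ with $\|\mathsf B\|_2=1$. Since $\int\|\mathsf B[\bm y_{s+2}]\|_2^2\,d\nu\le1$, Cauchy--Schwarz bounds its norm by
\[
\|\chi\|_{L^2(\nu)}\,(2^{-l}N)^{(r-2-s)/2}.
\]
If $s=0$, then $\|\chi\|_{L^2(\nu)}\le2^{(l+1)/2}\|\bm u\|_2$. As $r\ge3$, the product is at most $CN^{(r-2)/2}\|\bm u\|_2$. If $1\le s\le r-2$, then $|\chi|\le\|\bm u\|_\infty N^{(s+1)/2}$, and the product is at most $\|\bm u\|_\infty N^{(r-1)/2}$.
\end{proof}

Write $V_j=\langle\bm v_j,\bm W\rangle$ for $j\in J$, with $\bm W$ standard Gaussian in $\R^J$. Let $\mathrm D$ be the gradient in $\bm W$, and let $\mathfrak d^p$ be the adjoint of $\mathrm D^p$ for the Gaussian measure. Then $I_j=\mathfrak d^{r-1}(\mathsf V_j)$ is a Hermite polynomial of degree $r-1$. From now on take $q=CL$ with $C$ large, and then $\eta=c\rho/L$ with $c$ small.

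\begin{lemma}[Analytic weights]\label{l:weight}
We have $\|\max_j|I_j|\|_{L^q}\lesssim N^{e/2}$. If the functions $\psi_j$ are analytic and bounded by one on the disc $|y|\le\rho/2$, and real for real $y$, then
\[
\Bigl\|1\{\max_{j\in J}|\eta V_j|\le\rho/4\}\sum_j\psi_j(\eta V_j)I_j\Bigr\|_{L^q}\lesssim N^{(e+1)/2}.
\]
\end{lemma}

\begin{proof}
By hypercontractivity, a Gaussian polynomial of degree $p$ has $L^q$ norm at most $q^{p/2}$ times its $L^2$ norm. Together with $N^{1/q}\le C$, this gives the first bound.

Put $p=r-1$ and let $g_j$ be polynomials. We use two standard facts \cite[Lemma~2.1]{NN}, \cite[Section~1.5]{Nualart}:
\[
g_j(V_j)I_j=\sum_{s=0}^p\binom ps\mathfrak d^{p-s}\bigl(g_j^{(s)}(V_j)\mathsf V_j[\bm v_j^{\otimes s}]\bigr),\qquad
\E\{\mathfrak d^p(\mathsf U)\}^2\le C_p\sum_{i=0}^p\E\|\mathrm D^i\mathsf U\|_2^2.
\]
After summation over $j$, the derivatives that occur have the form $\sum_ju_j\bm v_j^{\otimes i}\otimes\mathsf V_j[\bm v_j^{\otimes s}]$, with $u_j=g_j^{(s+i)}(V_j)$ and $s+i\le p$. For an independent standard Gaussian tensor $\mathsf G$, the squared norm of this sum equals
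\[
\E_{\mathsf G}\Bigl\|\sum_ju_j\langle\bm v_j^{\otimes i},\mathsf G\rangle\mathsf V_j[\bm v_j^{\otimes s}]\Bigr\|_2^2\lesssim N^{e+1}\|\bm u\|_\infty^2.
\]
Here we used Lemma~\ref{l:split} and $\E\max_j\langle\bm v_j^{\otimes i},\mathsf G\rangle^2\le CL$. Thus
\begin{equation}\label{e:L2}
\Bigl\|\sum_jg_j(V_j)I_j\Bigr\|_{L^2}\lesssim N^{(e+1)/2}\Bigl\|\max_{j,\ s\le4}|g_j^{(s)}(V_j)|\Bigr\|_{L^2}.
\end{equation}

Expand $\psi_j(y)=\sum_ic_{ji}(2y/\rho)^i$, where $|c_{ji}|\le1$. On the stated event the terms with $i>2L$ contribute at most $2\cdot4^{-L}N\max_j|I_j|\le2\max_j|I_j|$. For $i\le2L$ we have $\|\max_j(1+|V_j|)^i\|_{L^2}\le(C\sqrt L)^i$. By \eqref{e:L2} and hypercontractivity, the terms of degree $i$ have $L^q$ norm
\[
\lesssim N^{(e+1)/2}(1+i)^4\bigl(C\sqrt{qL}\,\eta/\rho\bigr)^i.
\]
The choice of $\eta$ makes the last factor at most $2^{-i}$, and we sum over $i$.
\end{proof}

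\begin{proof}[Proof of Proposition~\ref{p:key}]
We may take $\mathsf M,\mathsf M'$ symmetric with $\star$-norms less than one. Extend $H_{\bm x}$ smoothly to all $\bm x$ by composing each $p_j$ with a cutoff at scale $\rho$ that takes values in $[-\rho,\rho]$ and equals the identity on $[-\rho/2,\rho/2]$. The event $\|\eta\bm V\|_\infty\vee\|\eta\bm V'\|_\infty>\rho/4$ has negligible probability. By \eqref{e:local} and \eqref{e:N}, we may condition on $(\bm\beta,J,m)$ with $1\le N\le N_0$ and $m\ge0$, and replace $\nabla^rF(\bm a)$ by $\E\nabla^rH$. Here $H$ is evaluated at $m$ and $\bm x=\eta(\bm V+\bm V')$.

Define $I_j$ from $(\mathsf M,\bm V)$ and $I_j'$ from $(\mathsf M',\bm V')$. Lemma~\ref{l:split} and integration by parts give
\begin{equation}\label{e:ibp}
\E\langle\mathsf M,\nabla^rH\rangle=\eta^{1-r}\,\E\sum_jI_j\partial_jH,\qquad
\E\langle\mathsf M\otimes\mathsf M',\nabla^{r+r'}H\rangle=\eta^{2-r-r'}\,\E\sum_{j,\ell}I_jI_\ell'\partial_{j\ell}H.
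\end{equation}
Note that $\eta^{-1}\lesssim1$. On the right sides we discard the negligible event above, so the cutoff is inactive. Since $\|p_j\Delta\|\le1/25$ on bounded sequences,
\[
\partial_jH=p_j'\Delta(1+p_j\Delta)^{-1}H=\sum_{s\ge1}\psi_{js}\Delta^sH,\qquad\psi_{js}=(-p_j)^{s-1}p_j'.
\]
Put $\Xi_s=\sum_j\psi_{js}I_j$, $\Xi_s'=\sum_j\psi_{js}I_j'$ and $\Xi_s''=\sum_j\psi_{js}'I_jI_j'$. Then
\begin{equation}\label{e:series}
\sum_jI_j\partial_jH=\sum_s\Xi_s\Delta^sH,\qquad
\sum_{j,\ell}I_jI_\ell'\partial_{j\ell}H=\sum_{s,s'}\Xi_s\Xi_{s'}'\Delta^{s+s'}H+\sum_s\Xi_s''\Delta^sH.
\end{equation}
By \eqref{e:p}, $|\psi_{js}|+|\psi_{js}'|\lesssim50^{-s}$ on the disc of radius $3\rho/4$. Apply Lemma~\ref{l:weight} to one of $\bm V,\bm V'$, conditionally on the other. For $\Xi_s''$ use the functions $y\mapsto\psi_{js}'(y+\eta V_j')I_j'$. With $e'=e(r')$ we obtain, on the retained event,
\[
\|\Xi_s\|_{L^q}\lesssim\frac{N^{(e+1)/2}}{50^s},\qquad
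\|\Xi_s'\|_{L^q}\lesssim\frac{N^{(e'+1)/2}}{50^s},\qquad
\|\Xi_s''\|_{L^q}\lesssim\frac{N^{(e+e'+1)/2}}{50^s}.
\]
By \eqref{e:diff}, $|\Delta^sH|\le C2^sN^{-1/2}$ and $|\Delta^{s+s'}H|\le C2^{s+s'}N^{-1}$. Since $N\lesssim\kappa$, parts (i) and (ii) follow.

In part (iii), $e=1$. By Markov's inequality, $\sum_s12^s|\Xi_s|\lesssim N$ and $\max_j|I_j|\lesssim\sqrt N$ outside a negligible event. We claim that then
\begin{equation}\label{e:rel}
\Bigl|\sum_jI_j\partial_jH\Bigr|\lesssim\sum_j\partial_jH+\text{a negligible term}.
\end{equation}
We have $\partial_jH=-p_j'\pi^{(j)}(m)\ge\pi^{(j)}(m)$, and
\[
\sum_j(1-p_j)\pi^{(j)}(i)=(N-i)\pi(i),\qquad\sum_jp_j\pi^{(j)}(i-1)=i\pi(i).
\]
Suppose $m\le N/25$. These identities and \eqref{e:p} give $(N-i+1)\pi(i-1)\le250\,i\,\pi(i)$, so $\pi(i-1)\le11\pi(i)$ for $i\le m$. Hence $|\Delta^sH(m)|\le12^{s-1}\pi(m)$. By \eqref{e:series}, the left side of \eqref{e:rel} is $\lesssim N\pi(m)\le2\sum_j\partial_jH$.

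Suppose $m>N/25$. The left side of \eqref{e:rel} is $\lesssim\sqrt N\sum_j\partial_jH$, which suffices if $N\le CL$. Otherwise it is negligible, because Chernoff's bound gives $\pi^{(j)}(m)\le e^{-N/150}$.

This proves \eqref{e:rel}. For $\bm a=t\one$, the unconditional expectation of $\sum_j\partial_jH$ is $f(t)$ up to a negligible error. Since $f\ge c$ on $\Tc$, part (iii) follows from \eqref{e:ibp}.
\end{proof}

\subsection{Population and sample tensors}

Assume the hypotheses of Theorem~\ref{thm:main}, so that $\kappa\le n$. Put
\[
\delta=\lambda^3/\sqrt n\quad\text{in case (a)},\qquad\delta=L^{a_0}/\sqrt n\quad\text{in case (b)}.
\]
Here $a_0$ is an absolute constant that exceeds all exponents hidden in $\lesssim$, none of which depends on $a_0$. Set $\mathfrak a=2a_0+2$. In both cases $\lambda^2\delta^2\log n\le r_n$.

Let $\tilde{\bm X}_i=\bm X_i1\{\|\bm X_i\|_\infty\le CL\}$. This truncation changes moments of bounded order negligibly. Directly from \eqref{e:rep},
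\begin{equation}\label{e:third}
\|\Eb(s_i\tilde{\bm X}_i^{\otimes3})\|_\star\lesssim1\qquad\text{for random variables }|s_i|\le1.
\end{equation}

\begin{lemma}[The correction terms]\label{l:pop}
Let $\Ps_j$ denote the rows of $\Ps$. On $\Tc$,
\[
\sum_j|\Ps_j|_{\Sig}\lesssim f,\qquad\|\Ps\|_1\lesssim\sqrt\kappa f,\qquad|R|\lesssim|\Ps\one|_{\Sig}/\sqrt n,
\]
and
\begin{equation}\label{e:QR}
|Q|+|R|\le C\delta f,\qquad|Q'|+|R'|\le C\lambda^2\delta.
\end{equation}
\end{lemma}

\begin{proof}
If $\|\bm u_j\|_2\le1$ for all $j$, then $\mathsf M=\sum_j\bm e_j\otimes\Sig^{1/2}\bm u_j$ has $\|\mathsf M\|_\star\le1$. Proposition~\ref{p:key}(iii) gives the first bound. Part (ii), applied to $\mathsf M\otimes\one$, gives $\sum_j|\Ps_j'|_{\Sig}\lesssim\kappa$. The second bound follows from part (iii) and \eqref{e:two}.

Write $R=\Eb(\chi_{1i}\chi_{2i})/(2\sqrt nf)$, where $\chi_{1i}=\bm X_i^\top\Ps\bm X_i$ and $\chi_{2i}=\bm X_i^\top\Ps\one$. Both variables are bounded by $(1+\|\bm X_i\|_\infty)\sum_j|\Ps_j^\top\bm X_i|$. So in $L^2(\Eb)$ they have norm $\lesssim f$, and their derivatives in $t$ have norm $\lesssim\kappa$. The norm of $\chi_{2i}$ equals $|\Ps\one|_{\Sig}$, which gives the third bound. Using $|f'|\le C\lambda^2$, we also get $|R|\lesssim f/\sqrt n$ and $|R'|\lesssim\kappa/\sqrt n$. The same two bounds hold for $Q$, by \eqref{e:third} and Proposition~\ref{p:key}. This proves \eqref{e:QR} in case (b).

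In case (a) use Lemma~\ref{l:crude} instead. The norms of $\chi_{1i}$ and $\chi_{2i}$ are at most $C\lambda^2$ and $C\lambda$, those of their derivatives are at most $C\lambda^3$, and $f\ge c$. Hence $|Q|+|R|\le C\lambda^3/\sqrt n$ and $|Q'|+|R'|\le C\lambda^5/\sqrt n$.
\end{proof}

The next lemma is a version of the restricted isometry bounds of Rudelson and Vershynin \cite{RV} and Rudelson and Zhou \cite{RZ}, and is proved by their method.

\begin{lemma}[Uniform quadratic forms]\label{l:rip}
Let $(\bm\tau_i,\Gam_i)$ be any independent pairs of random matrices with $\Gam_i\succeq0$, $|\bm u^\top\bm\tau_i\bm v|\le|\bm u|_{\Gam_i}|\bm v|_{\Gam_i}$ and $\|B\|_{L^q}\lesssim1$, where $B=\max_{i,j}\Gamma_{i,jj}$. Outside a negligible event, for all $\bm g\in\R^d$,
\[
|\bm g^\top(\En\bm\tau_i-\Eb\bm\tau_i)\bm g|\lesssim n^{-1/2}\|\bm g\|_1|\bm g|_{\Eb\Gam_i}+n^{-1}\|\bm g\|_1^2.
\]
\end{lemma}

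\begin{proof}
Let $\Theta_s(\bm\tau)$ be the supremum of the left side over $\|\bm g\|_1\le1$ and $|\bm g|_{\Eb\Gam_i}\le s$. Symmetrize with random signs and condition on the matrices. Put $\|\bm g\|_\circ=\max_i|\bm g|_{\Gam_i}$. Since
\[
|\bm g^\top\bm\tau_i\bm g-\bm g'^\top\bm\tau_i\bm g'|\le\|\bm g-\bm g'\|_\circ\bigl(|\bm g|_{\Gam_i}+|\bm g'|_{\Gam_i}\bigr),
\]
the symmetrized process has sub-Gaussian increments for the metric $2n^{-1/2}\{s^2+\Theta_s(\Gam)\}^{1/2}\|\bm g-\bm g'\|_\circ$.

A point of the $\ell_1$ ball is the mean of a random element of $\{\bm0,\pm\bm e_j\}$. By the bounded differences inequality, the average of $p$ independent copies has expected $\|\cdot\|_\circ$-error at most $C\sqrt{BL/p}$. This is Maurey's argument, and it bounds the logarithm of the covering number at radius $u$ by $CBL^2/u^2$. Apply Dudley's bound in $L^q$, stopping at the radius $\sqrt B/n$, which leaves an error of at most $2B/n$. This gives
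\[
\|\Theta_s(\bm\tau)\|_{L^q}\lesssim n^{-1/2}\{s^2+\|\Theta_s(\Gam)\|_{L^q}\}^{1/2}+n^{-1}.
\]
Solving this first for $\bm\tau=\Gam$, we find $\|\Theta_s(\bm\tau)\|_{L^q}\lesssim sn^{-1/2}+n^{-1}$. Conclude by Markov's inequality and a union bound over the $O(L)$ relevant dyadic values $s\ge n^{-1/2}$.
\end{proof}

We shall expand the distributions of two arrays.
\begin{itemize}
\item The \emph{data array} depends on a point $t_0\in\Tc$. With $\mathbf A=\Ps(t_0)/\{2f(t_0)\}$, it is
\[
\bm\xi_i=\frac{\bm X_i}{\sqrt n},\qquad\bm\theta_i=\frac{\bm\tau_i}n,\qquad
U=U(t_0)=\langle\mathbf A,\En\bm X_i^{\otimes2}-\Sig\rangle,\qquad\bm y_i=\frac{2\bm\tau_i\mathbf A\bm X_i}{n^{3/2}}.
\]
\item The \emph{bootstrap array} is considered under $\Prob^*$. It is
\[
\bm\xi_i=\frac{w_i\hat{\bm X}_i}{\sqrt n},\qquad\bm\theta_i=\frac{\tau^w(w_i)\hat{\bm X}_i^{\otimes2}}n,\qquad U=0,\qquad\bm y_i=\bm0.
\]
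\end{itemize}
For either array put
\[
\mathsf T=\sum_i\bm\theta_i-\Sig,\qquad\mathsf Y_i=\bm y_i\otimes\one,\quad\mathsf Y=\sum_i\mathsf Y_i,\qquad\mathsf K_i=\bm\theta_i\otimes\bm\xi_i,\quad\mathsf K=\sum_i\mathsf K_i.
\]

\begin{lemma}[Remainder tensors]\label{l:list}
There is an event $\mathcal E$, determined by the data, with $\Prob(\mathcal E^c)\le C/n$ and $|U|\le C\delta$ on $\mathcal E$. For the data array, and on $\mathcal E$ for the bootstrap array, the expectation of $[\mathsf M]$ is at most $C\lambda^2\delta^2$ for each of the following tensors $\mathsf M$:
\begin{enumerate}[label=(\roman*)]
\item $\mathsf A\otimes\mathsf B$, where $\mathsf A\in\{\mathsf T,\mathsf Y,\mathsf K,U\one\}$ and $\mathsf B\in\{\mathsf T,\mathsf Y,U\one,\delta\one\}$;
\item $\sum_i\mathsf A_i\otimes\mathsf B_i$, where $\mathsf A_i\in\{\bm\theta_i,\mathsf Y_i,\mathsf K_i\}$ and $\mathsf B_i\in\{\bm\xi_i,\bm\theta_i,\mathsf Y_i\}$, except for the pair $(\bm\theta_i,\bm\xi_i)$.
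\end{enumerate}
\end{lemma}

\begin{proof}
Each $[\mathsf M]$ has polynomially bounded second moment, so we may discard negligible events. Truncation, Bernstein's inequality and $L^{12}\le n$ show that, outside such an event,
\begin{gather*}
\max_{i,j}|X_{ij}|\le CL,\qquad\max_j\En|X_{ij}|^{10}+\max_{j,\ell}\En|\tau_{i,j\ell}|^5\le C,\\
\|\bar{\bm X}\|_\infty+\|\En\bm X_i^{\otimes2}-\Sig\|_\infty+\|\En\bm X_i^{\otimes3}-\mathsf M_3\|_\infty+\|\En\bm\tau_i-\Sig\|_\infty\le C\sqrt{L/n}.
\end{gather*}
These bounds define $\mathcal E$ in case (a). In case (b) we add $\max_{i,j}\Gamma_{i,jj}\le CL^2$ and the conclusion of Lemma~\ref{l:rip} for $\bm\tau_i$, for $\Gam_i$ and for $\bm X_i^{\otimes2}$. For the multipliers we may assume $\max_i|w_i|\le C\sqrt L$ and $\En w_i^4\le C$.

\emph{Case (a).} Here $\|\mathbf A\|_1\le C\lambda^2$. Using Hoeffding's inequality for the bootstrap version of $\mathsf T$, we have
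\[
\|\mathsf T\|_\infty\le C\sqrt{L/n},\qquad\|\mathsf K\|_\infty\le C/\sqrt n,\qquad\|\mathsf Y\|_\infty\le C\lambda^2/\sqrt n,\qquad|U|\le C\lambda^2\sqrt{L/n}.
\]
Since $[\mathsf M]\le C\lambda^r\|\mathsf M\|_\infty$ and $L\le\lambda^2$, this proves (i). By H\"older's inequality, each tensor in (ii) has $[\mathsf M]\le Cnss'$. Here $s$ and $s'$ equal $\lambda n^{-1/2}$, $\lambda^2n^{-1}$, $\lambda^3n^{-3/2}$ or $\lambda^4n^{-3/2}$ according as the factor is $\bm\xi_i$, $\bm\theta_i$, $\mathsf K_i$ or $\mathsf Y_i$. As $\lambda^8\le n$, every admitted pair gives at most $C\lambda^5/n$.

\emph{Case (b).} On $\mathcal E$, for all $\bm g$,
\begin{equation}\label{e:upper}
\En|\bm g|_{\Gam_i}^2+\En(\bm g^\top\bm X_i)^2\lesssim|\bm g|_{\Sig}^2+\|\bm g\|_1^2/n,
\end{equation}
and the last term can be dropped for sparse $\bm g$. Also $\|\En\bm X_i^{\otimes2}-\Sig\|_\star\lesssim n^{-1/2}$, so Proposition~\ref{p:key}(iii) gives $|U|\lesssim n^{-1/2}$. Likewise $\|\mathsf T\|_\star\lesssim n^{-1/2}$ for the data array. For the bootstrap array write
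\[
\mathsf T=\En\{\tau^w(w_i)-1\}\hat{\bm X}_i^{\otimes2}+(\En\bm X_i^{\otimes2}-\Sig)-\bar{\bm X}^{\otimes2}.
\]
The same bound then follows from \eqref{e:two} and Lemma~\ref{l:rip}, applied under $\Prob^*$ with the dominating matrices $b_w^2\hat{\bm X}_i^{\otimes2}$.

Call a family of $n$ matrices \emph{tame} if it is dominated, as in Assumption~\ref{a:dom}, by matrices $\Gam_i$ with diagonal entries $\lesssim1$ and with $\En|\bm g|_{\Gam_i}^2\lesssim|\bm g|_{\Sig}^2$ for sparse $\bm g$. Call vectors $\bm x_i$ tame if the $\bm x_i^{\otimes2}$ are. Thus $n\bm\theta_i$ and $\sqrt n\bm\xi_i$ are tame.

The average over $i$ of a tensor product of tame families, of total order $3$, $4$ or $5$, has $\star$-norm $\lesssim1$. To see this, restrict a dominated matrix to $J$ and write it as $\Gam_J^{1/2}\mathbf O\Gam_J^{1/2}=\sum_l\bm u_l\bm u_l'^\top$. Here $\mathbf O$ is a contraction, and $\bm u_l,\bm u_l'$ are the columns of $\Gam_J^{1/2}\mathbf O$ and $\Gam_J^{1/2}$. Draw $l$ with probability $q_l\propto\|\bm u_l\|_2^2+\|\bm u_l'\|_2^2$. The vectors $\bm u_l/\sqrt{q_l}$ and $\bm u_l'/\sqrt{q_l}$ have squared norms at most $2\operatorname{tr}\Gam_J$ and second-moment matrices $\preceq\Gam_J$. Their expected tensor product is the given matrix. Choosing $i$ uniformly, and drawing independently for each matrix factor, gives \eqref{e:rep}.

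Next put $\bm z_i=n^{3/2}\bm y_i$. By Lemma~\ref{l:pop}, $\sum_j|\mathbf A_j|_{\Sig}\lesssim1$ and $\|\mathbf A\|_1\lesssim\sqrt\kappa$. Domination gives
\[
|\bm g^\top\bm z_i|\lesssim|\bm g|_{\Gam_i}\sum_j|\mathbf A_j|_{\Gam_i}\lesssim\sqrt\kappa\,|\bm g|_{\Gam_i}.
\]
The second inequality shows that $\bm z_i/\sqrt\kappa$ is tame. The first, with Cauchy--Schwarz and \eqref{e:upper}, shows that
\begin{equation}\label{e:z}
\En|\bm g^\top\bm z_i|\lesssim|\bm g|_{\Sig}\qquad\text{for sparse }\bm g.
\end{equation}
Hence $\mathsf T$, $\mathsf Y$, $\mathsf K$ and $U\one$ all have $\star$-norm $\lesssim n^{-1/2}$, and Proposition~\ref{p:key}(ii) proves (i).

Up to the order of indices, the tensors in (ii) are those in the table below. The $\star$-norms in its last two rows use \eqref{e:z}, and the others use tameness. The last column follows from Proposition~\ref{p:key} and $\|\one\otimes\one\|_\star\lesssim\sqrt\kappa$.
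\[
\begin{array}{l|l|l|l}
\text{sum over }i\text{ of}&\star\text{-norm}\lesssim&\text{further factor}&[\mathsf M]\lesssim\\\hline
\bm\theta_i\otimes\bm\theta_i\ \text{ or }\ \bm\theta_i\otimes\bm\xi_i\otimes\bm\xi_i&n^{-1}&\text{none}&\kappa/n\\
\bm\theta_i\otimes\bm\theta_i\otimes\bm\xi_i&n^{-3/2}&\text{none}&(\kappa/n)^{3/2}\\
\bm\theta_i\otimes\bm y_i&\sqrt\kappa\,n^{-3/2}&\one&(\kappa/n)^{3/2}\\
\bm\theta_i\otimes\bm\xi_i\otimes\bm y_i&\sqrt\kappa\,n^{-2}&\one&(\kappa/n)^2\\
\bm y_i\otimes\bm\xi_i&n^{-1}&\one&\kappa/n\\
\bm y_i\otimes\bm y_i&\sqrt\kappa\,n^{-2}&\one\otimes\one&(\kappa/n)^2
\end{array}
\]
Since $\kappa\le n$, this proves (ii).
\end{proof}

\subsection{A joint distribution expansion}

The following argument is a variant of the interpolation in \cite{Koike}. We keep the shift $U$ fixed along the path, which removes the need for approximate Stein kernels.

\begin{proposition}\label{p:exp}
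For the data array, and on $\mathcal E$ for the bootstrap array, put $\bm S=\sum_i\bm\xi_i$ and
\[
D(t)=\bigl\langle\tfrac12\E\mathsf T+\E\mathsf Y,\Ps(t)\bigr\rangle-\tfrac13\bigl\langle\E\mathsf K,\nabla^3F(t\one)\bigr\rangle.
\]
Then $\sup_t|D'(t)|\le C\lambda^2\delta$ and
\[
\sup_t\bigl|\Prob(\bm S_{[k]}+U\le t)-G(t)-D(t)\bigr|\le Cr_n.
\]
\end{proposition}

\begin{proof}
The bound on $D'$ is Lemma~\ref{l:list}(i) with $\mathsf B=\delta\one$. Fix $t$. For $0<v\le1$ and a random tensor $\mathsf A$ of order $r$, define
\[
g_v(\bm x)=F\Bigl(\frac{t\one-\bm x}{\sqrt v}\Bigr),\qquad
\Lambda_v(\mathsf A)=\E\bigl\langle\mathsf A,\nabla^rg_v(\sqrt{1-v}\,\bm S+U\one)\bigr\rangle.
\]
Then $|\Lambda_v(\mathsf A)|\le v^{-r/2}\E[\mathsf A]$. Put $\omega_v=(1-v)^{-1/2}$. Since $\partial_vg_v=\frac12\langle\Sig,\nabla^2g_v\rangle$,
\[
-2\,\partial_v\Lambda_v(\mathsf A)=\omega_v\Lambda_v(\mathsf A\otimes\bm S)-\Lambda_v(\mathsf A\otimes\Sig).
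\]
Suppose $\mathsf A$ is a constant plus $\sum_i\mathsf A_i$, where $\mathsf A_i$ depends only on the $i$th observation or multiplier. The Stein identity in that variable and the chain rule give
\[
\Lambda_v\bigl((\mathsf A-\mathsf A_i)\otimes\bm\xi_i\bigr)=\Lambda_v\bigl((\mathsf A-\mathsf A_i)\otimes(\omega_v^{-1}\bm\theta_i+\mathsf Y_i)\bigr),
\]
where $\mathsf Y_i$ comes from differentiating $U$. Therefore
\begin{equation}\label{e:rec}
-2\,\partial_v\Lambda_v(\mathsf A)=\Lambda_v\bigl(\mathsf A\otimes(\mathsf T+\omega_v\mathsf Y)\bigr)+\Lambda_v\Bigl(\sum_i\mathsf A_i\otimes(\omega_v\bm\xi_i-\bm\theta_i-\omega_v\mathsf Y_i)\Bigr).
\end{equation}
Apply this to $\mathsf K$, $\mathsf Y$ and $\mathsf T$ in turn, and integrate over $[v,1]$. Lemma~\ref{l:list} covers every term except $\omega_v\Lambda_v(\mathsf K)$, which arises for $\mathsf A=\mathsf T$. Thus
\begin{align*}
\Lambda_v(\mathsf K)&=\Lambda_1(\mathsf K)+O(\lambda^2\delta^2v^{-3/2}),\\
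\Lambda_v(\mathsf Y)&=\Lambda_1(\mathsf Y)+O(\lambda^2\delta^2v^{-1}),\\
\Lambda_v(\mathsf T)&=\Lambda_1(\mathsf T)+\sqrt{1-v}\,\Lambda_1(\mathsf K)+O(\lambda^2\delta^2v^{-1}).
\end{align*}
Insert these into \eqref{e:rec} for the scalar $\mathsf A=1$. For $0<u\le1/2$ we get
\[
\Lambda_u(1)=\Lambda_1(1)+\frac{1-u}2\Lambda_1(\mathsf T)+\sqrt{1-u}\,\Lambda_1(\mathsf Y)+\frac{(1-u)^{3/2}}3\Lambda_1(\mathsf K)+O\Bigl(\lambda^2\delta^2\log\frac1u\Bigr).
\]
Taylor expansion in $U$, together with $\E U=0$ and Lemma~\ref{l:list}(i), gives $\Lambda_1(1)=G(t)+O(\lambda^2\delta^2)$. It also gives $\Lambda_1(\mathsf A)=(-1)^r\langle\E\mathsf A,\nabla^rF(t\one)\rangle+O(\lambda^2\delta^2)$ for $\mathsf A=\mathsf T,\mathsf Y,\mathsf K$. These three quantities are polynomially bounded in $n$. Taking $u=n^{-C}$ with $C$ large, we obtain $\Lambda_u(1)=G(t)+D(t)+O(r_n)$.

As a function of $t$, $\Lambda_u(1)$ is the distribution function of $(\sqrt{1-u}\,\bm S+\sqrt u\bm Z)_{[k]}+U$, with $\bm Z$ independent of the array. This variable differs from $\bm S_{[k]}+U$ by at most $u\|\bm S\|_\infty+\sqrt u\|\bm Z\|_\infty$, which exceeds $n^{-2}$ with probability $O(1/n)$. Since $G+D$ is Lipschitz with constant $C\lambda\le Cn$, the result follows.
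\end{proof}

\subsection{Coverage expansion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{e:QR} and $f\le C\lambda$, we have $|Q|+|R|\le C\lambda\delta\le C\sqrt{r_n}$ on $\Tc$. We may therefore assume that $r_n$ is smaller than a fixed constant.

\emph{Step 1: the two corrections.} Fix $t_0\in\Tc$. The Stein identity for quadratic functions shows that $\E\mathsf K$ has symmetrization $\frac12\sum_i\E\bm\xi_i^{\otimes3}$. For the data array it also gives $\sum_i\E\bm y_i=n^{-1/2}\Eb\{\bm X_i(\bm X_i^\top\mathbf A\bm X_i)\}$, and $\E\mathsf T=0$. Hence
\[
D(t_0)=Q(t_0)+R(t_0).
\]
For the bootstrap array the correction is
\[
\hat D(t)=\tfrac12\langle\En\hat{\bm X}_i^{\otimes2}-\Sig,\Ps(t)\rangle-\frac\gamma{6\sqrt n}\langle\En\hat{\bm X}_i^{\otimes3},\nabla^3F(t\one)\rangle.
\]
We claim that, with probability $1-O(1/n)$,
\begin{equation}\label{e:Dhat}
\hat D(t_0)=f(t_0)U(t_0)+\gamma Q(t_0)+O(r_n).
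\end{equation}
On $\mathcal E$ the terms $\bar{\bm X}^{\otimes2}$ and $\bar{\bm X}^{\otimes3}$ created by centering contribute $O(r_n)$, by Lemma~\ref{l:crude}. It remains to show that
\[
[\bar{\bm X}\otimes\En\bm X_i^{\otimes2}]\qquad\text{and}\qquad\langle\En\bm X_i^{\otimes3}-\mathsf M_3,\nabla^3F(t_0\one)\rangle
\]
are $O(\sqrt n\,r_n)$. In case (a) both are $O(\lambda^3\sqrt{L/n})$ on $\mathcal E$. In case (b) the first is $\lesssim\kappa/\sqrt n$ by Proposition~\ref{p:key}(ii), since $\|\En\bm X_i^{\otimes2}\|_\star\lesssim1$. For the second, put $\chi_i=\langle\tilde{\bm X}_i^{\otimes3},\nabla^3F(t_0\one)\rangle$. Then $|\chi_i|\lesssim\kappa^{3/2}$. Proposition~\ref{p:key}(i) and \eqref{e:third} with $s_i=\operatorname{sign}\chi_i$ give $\Eb|\chi_i|\lesssim\sqrt\kappa$. Thus $\Eb\chi_i^2\lesssim\kappa^2$, and Bernstein's inequality yields $|\En\chi_i-\Eb\chi_i|\lesssim\kappa/\sqrt n$ with the required probability. This proves \eqref{e:Dhat}.

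\emph{Step 2: bracketing the critical value.} Put
\[
\hat t(t_0)=t_0-\gamma Q(t_0)/f(t_0)-U(t_0).
\]
By \eqref{e:QR} and Lemma~\ref{l:list}, both shifts are $O(\delta)$ on $\mathcal E$. We now use Proposition~\ref{p:exp}, the bounds $|f'|\le C\lambda^2$ and $|D'|+|\hat D'|\le C\lambda^2\delta$, and Taylor expansion at $t_0$. They give
\begin{align}
\hat F\{\hat t(t_0)\}&=G(t_0)+O(r_n)\qquad\text{with probability }1-O(1/n),\label{e:boot}\\
\Prob\{T_{n,[k]}\le\hat t(t_0)\}&=G(t_0)+(1-\gamma)Q(t_0)+R(t_0)+O(r_n).\label{e:true}
\end{align}
Choose $t_\pm\in\Tc$ with $G(t_\pm)=1-\alpha\pm C_1r_n$, where $C_1$ exceeds the constant in \eqref{e:boot}. Then $\hat t(t_-)<\hat c_{1-\alpha,k}\le\hat t(t_+)$ with probability $1-O(1/n)$. Up to $O(1/n)$, both $\Prob(T_{n,[k]}<\hat c_{1-\alpha,k})$ and $\Prob(T_{n,[k]}\le\hat c_{1-\alpha,k})$ therefore lie between the values of \eqref{e:true} at $t_-$ and $t_+$.

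\emph{Step 3: replacing $t_\pm$ by $c_\alpha$.} If $|t_\pm-c_\alpha|\le\delta$, then by \eqref{e:QR} the values of $Q$ and $R$ change by $O(\lambda^2\delta^2)$. Otherwise each of the points $t=t_\pm$ and $t=c_\alpha$ is an endpoint of an interval of length $\delta$ on which $G$ increases by at most $C_1r_n$. Since $|f'|\le C\lambda^2$, this implies $\delta f(t)\le C_1r_n+C\lambda^2\delta^2$. By \eqref{e:QR}, $Q$ and $R$ are then $O(r_n)$ at both points. In either case the replacement costs $O(r_n)$. Taking complements finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Lemma~\ref{l:pop}, it suffices to show that $|\Ps(t)\one|_{\Sig}\le CL\kappa/\sqrt d$ on $\Tc$. By reflection we may take $k=\kappa$. Let $\mu=d\,\Prob(Z_1>t)$. Entrywise powers of a correlation matrix do not increase its largest eigenvalue. The Hermite expansion of the indicator therefore gives $\Var(\#\{j:Z_j>t\})\le C\mu$. If $\mu\ge2k$, Chebyshev's inequality gives $\epsilon/2\le G(t)\le C/\mu$. Hence $\mu\le Ck$ in all cases.

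As $|t|\le C\sqrt L$ on $\Tc$, we have $\Prob(|Z_j-t|\le h)\le C\Prob(Z_j>t)\le Ck/d$. Lemma~\ref{l:crude} gives $\|\Ps(t)\one\|_\infty\le CLk/d$, and $\lambda_{\max}(\Sig)\le K_1$ finishes the proof.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Here $T_{n,[k]}$ has distribution function $G$. All estimates are uniform over the $t$ with $G(t)\in[(1-\alpha)/2,1-\alpha/2]$. Write $G(t)=\Phi(z_t)$, and let $B\sim\operatorname{Bin}(d,\bar\Phi(t))$. Then $G(t)=\Prob(B\le k-1)$ and
\[
f=k\frac\phi{\bar\Phi}\,\Prob(B=k),\qquad\frac{f'}f=-t+\frac\phi{\bar\Phi}\Bigl\{\frac{(d-k)\bar\Phi}\Phi-(k-1)\Bigr\}.
\]
The central and local limit theorems for $B$ give $d\bar\Phi(t)=k-\{z_t+o(1)\}\sqrt k$ and $\Prob(B=k)\sim\phi(z_t)/\sqrt k$. With Mills' ratio,
\[
t^2\sim2\log(d/k),\qquad f'(t)=-kt^2\{z_t\phi(z_t)+o(1)\}.
\]

Given the multipliers, $\bm S_n^*\sim N(\bm0,\varrho^2\mathbf I_d)$ with $\varrho^2=\En(w_i-\En w_i)^2$. Thus $\tilde G(t):=\E\hat F(t)=\E G(t/\varrho)$. The variable $\varrho^2-1$ has mean $-1/n$, variance $\{\E w_1^4-1+o(1)\}/n$, and $p$th absolute moment $O(n^{-p/2})$. Expand $G(t/\varrho)$ to second order on $|\varrho^2-1|\le1/2$. By Lemma~\ref{l:crude} and $t\lambda\asymp\sqrt{n\vartheta_n}$,
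\begin{align}
\tilde G(t)-G(t)&=\frac{\E w_1^4-1+o(1)}{8n}\,t^2f'(t)+O\Bigl(\frac{t\lambda}n+\frac{(t\lambda)^3}{n^{3/2}}\Bigr)\notag\\
&=-\tfrac12(\E w_1^4-1)z_t\phi(z_t)\vartheta_n+o(\vartheta_n)+O(\vartheta_n^{3/2}).\label{e:ann}
\end{align}

Next we show that $\Var\hat F(t)=O(n^{-3})$. Take two independent multiplier vectors. Given both, the coordinates of the two bootstrap sums form $d$ i.i.d.\ Gaussian pairs. Outside an event of probability $O(n^{-3})$, the correlation $\rho_0$ within a pair has $|\rho_0|\le1/3$, and both standard deviations $\varrho,\varrho'$ are within $n^{-1/3}$ of one. The two marginal exceedance probabilities $p,p'$ are then at most $3k/d$. By hypercontractivity, a joint exceedance has probability at most $(pp')^{1/(1+|\rho_0|)}\le(3k/d)^{3/2}$. So the two exceedance counts are independent up to a total variation error $Cd(k/d)^{3/2}=O(n^{-3})$. Since $\varrho$ and $\varrho'$ are independent, $\E\hat F(t)^2=\tilde G(t)^2+O(n^{-3})$, as claimed.

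For $c$ small, \eqref{e:ann} and continuity give points $t_\pm$ in our range with $\tilde G(t_\pm)=1-\alpha\pm2/n$ and $z_{t_\pm}=z+O(\vartheta_n)$. By Chebyshev's inequality, $t_-<\hat c_{1-\alpha,k}\le t_+$ with probability $1-O(1/n)$. Up to $O(1/n)$, the rejection probability therefore lies between the two numbers
\[
1-G(t_\pm)=\alpha+\tilde G(t_\pm)-G(t_\pm)\mp2/n.
\]
As $1/n=o(\vartheta_n)$, the theorem follows from \eqref{e:ann}.
\end{proof}

\end{document}
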